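\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bS}{\mathbf S}
\newcommand{\g}{\mathfrak g}
\newcommand{\bO}{\partial\Omega_k}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal lifting by Green's theorem]{Optimal lifting of Levi-degenerate hypersurfaces by Green's theorem, and commutators of the Cauchy--Szeg\H{o} projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

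\begin{abstract}
Chang, Li, Ottazzi and Wu lifted the horizontal vector fields of the hypersurface $\im w=|z|^{2k}/2k$ to left-invariant vector fields on a stratified group. We give a short proof of their theorem. The group law is written down by integrating a one-form around a triangle, and one differentiation gives the lifted fields in closed form. We also give elementary proofs of their two applications: a Taylor formula, and the Schatten class estimates for the commutator of the Cauchy--Szeg\H{o} projection.
\end{abstract}

\maketitle

\section{\bf Introduction: background and main results}

The hypersurfaces
\[
\bO=\Big\{(z,w)\in\C^2:\ \im w=\frac1{2k}|z|^{2k}\Big\},\qquad k\ge2,
\]
are basic test cases for analysis near weakly pseudoconvex points of finite type. Write $z=x_1+ix_2$, $x=(x_1,x_2)$ and $t=\re w$. The horizontal vector fields are
\[
X_1=\partial_{x_1}+x_2P(x)\partial_t,\qquad X_2=\partial_{x_2}-x_1P(x)\partial_t,\qquad P(x)=(x_1^2+x_2^2)^{k-1}.
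\]
Their bracket vanishes exactly on the axis $z=0$, so no group law on $\bO$ makes them left-invariant. Rothschild and Stein \cite{RS} showed that, after adding variables, such fields can be approximated by the generators of a free nilpotent group. The main result of Chang, Li, Ottazzi and Wu \cite[Theorem 1.1]{CLOW} is that here a smaller group suffices, with no error term and with coefficients depending only on $x_1,x_2$. Our main purpose is to give a simple proof of this result, in the following explicit form.

\begin{theorem}\label{thm:lift}
Let $k\ge2$, let $\g$ be the Lie algebra generated by $X_1$ and $X_2$, and let $G$ be the connected and simply connected Lie group with Lie algebra $\g$. Then $\g$ is stratified of step $2k$ and has dimension $n=k^2+2$. In suitable global coordinates $(x_1,\dots,x_n)$ on $G$, the left-invariant vector fields corresponding to $X_1$ and $X_2$ are
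\begin{align*}
\tilde X_1&=\partial_{x_1}+\sum_{j=3}^{n-1}x_2W_j(x_1,x_2)\,\partial_{x_j}+x_2(x_1^2+x_2^2)^{k-1}\partial_{x_n},\\
\tilde X_2&=\partial_{x_2}-\sum_{j=3}^{n-1}x_1W_j(x_1,x_2)\,\partial_{x_j}-x_1(x_1^2+x_2^2)^{k-1}\partial_{x_n},
\end{align*}
where the $W_j$ are polynomials, given by \eqref{eq:W} below.
\end{theorem}

In \cite{CLOW} the algebra is generated on $\{z\ne0\}$. This makes no difference, since the coefficients are polynomials. Our coordinates also agree with theirs (Remark \ref{rem:coord}).

The proof in \cite{CLOW} starts from the abstract group, differentiates a product of three exponentials, and identifies the last coefficient by computing the brackets of length $2k$ and summing binomial coefficients. There is also a general theory. Folland \cite{F} lifts homogeneous vector fields to the group of the Lie algebra they generate, and Biagi and Bonfiglioli \cite{BB} change variables so that the lifting map becomes a projection. That theory does not specify the added coefficients. Dependence on few variables is a known feature of metabelian groups in exponential coordinates of the second kind; see Bravo-Doddoli, Le Donne and Paddeu \cite{BLP}.

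We use none of these results, and we need neither the exponential map nor the Baker--Campbell--Hausdorff formula. We write down the group law, and the last coefficient comes from the identity $2k\int_0^1s^{2k-1}ds=1$. The idea is borrowed from mathematical physics. Jorgensen and Klink \cite{JK} attach nilpotent groups to polynomial magnetic fields, and the flux through a triangle is the familiar cocycle of magnetic translations (see \cite{MP}).

The first application in \cite{CLOW} is a Taylor formula for the Carnot--Carath\'eodory distance $d_{cc}$. It is derived there from the corresponding formula on $G$, a method extended to all orders by Ottazzi \cite{O}. At first order, integration along a curve is enough.

\begin{theorem}\label{thm:taylor}
If $f$ is twice differentiable on $\bO$ and $\x,\y\in\bO$, then
\[
\Big|f(\y)-f(\x)-\sum_{j=1}^2(y_j-x_j)X_jf(\x)\Big|\le4\,d_{cc}(\x,\y)^2\sup_{\substack{d_{cc}(\x,\z)\le2d_{cc}(\x,\y)\\ i,j=1,2}}|X_iX_jf(\z)|.
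\]
\end{theorem}

The second application concerns the Cauchy--Szeg\H{o} projection $\bS$. An operator $T$ belongs to the Schatten class $S^p$ if its singular values $s_n(T)$ form an $\ell^p$ sequence. With the quasi-metric $d$ recalled in Section \ref{sec:prelim}, the Besov space $B_p(\bO)$ is defined by the finiteness of
\[
\|b\|_{B_p}^p=\iint\frac{|b(\x)-b(\y)|^p}{d(\x,\y)^2}\,d\x\,d\y .
\]

\begin{theorem}\label{thm:schatten}
Let $k\ge2$ and let $b\in L^2_{\rm loc}(\bO)$ be complex-valued.
\begin{enumerate}
\item For $4<p<\infty$, $[b,\bS]\in S^p$ if and only if $b\in B_p(\bO)$, and then $\|[b,\bS]\|_{S^p}\approx\|b\|_{B_p}$.
\item For $0<p\le4$, $[b,\bS]\in S^p$ if and only if $b$ is constant almost everywhere.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{CLOW}, where $b$ is assumed to lie in ${\rm VMO}\subset L^2_{\rm loc}$, and in (2) also in $C^2$. The prototype is due to Janson and Wolff \cite{JW}. Hyt\"onen \cite{H2} proved (1) on general spaces of homogeneous type, and observed that a Poincar\'e inequality on $\bO$ would give (2) without smoothness. The proofs in \cite{CLOW,H2} use dyadic cubes, the nearly weakly orthogonal sequences of Rochberg and Semmes \cite{RoSe}, and interpolation theorems. We use the same published kernel estimates as \cite{CLOW}, and otherwise only Schur's test, the maximal theorem and H\"older's inequality. Both halves of (1) come from splitting the commutator into an operator of norm at most $\lambda$ and a Hilbert--Schmidt operator. The sources of the individual steps are indicated where they occur.

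Theorem \ref{thm:lift} is proved in Section \ref{sec:lift}, which can be read by itself. Section \ref{sec:prelim} is needed only for Theorem \ref{thm:schatten}.

\section{\bf Preliminaries on the model domain}\label{sec:prelim}

We identify $\bO$ with $\C\times\R=\R^3$, write $|E|$ for Lebesgue measure, and put $b_E=\fint_Eb$. For $\x=(z,t)$ and $\y=(w,s)$ let
\begin{gather*}
\sigma=2k(t-s)+2\im(z^k\bar w^k),\qquad \rho=|z|+|w|+|\sigma|^{1/2k},\\
d(\x,\y)=\big(|z-w|^2\rho^{2k-2}+|\sigma|\big)^2\rho^{2-2k},
\end{gather*}
with $d(\x,\x)=0$. This symmetric continuous function is the quasi-metric of Beals, Gaveau and Greiner. It is usually written for the hypersurface $\im w=|z|^{2k}$. The factor $2k$ in $\sigma$, which is suppressed in \cite{CLOW}, comes from rescaling $t$ to the present normalization.

We quote the following facts; see \cite[Section 7]{CLTW} and the references there. First, the balls $B(\x,r)=\{\y:d(\x,\y)<r\}$ and a constant $C_d$ satisfy
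\begin{equation}\label{eq:ball}
|B(\x,r)|\approx r,\qquad d(\x,\y)\le C_d\big(d(\x,\z)+d(\z,\y)\big).
\end{equation}
Hence the Lebesgue differentiation theorem holds for these balls, and the Hardy--Littlewood maximal operator $M$ is bounded on $L^2$ \cite{CW}. Second, the orthogonal projection $\bS$ is given, off the support of the function, by a kernel $S(\x,\y)=\overline{S(\y,\x)}$ with
\begin{equation}\label{eq:kernel}
|S(\x,\y)|\approx\frac1{d(\x,\y)},\qquad
|S(\x,\y')-S(\x,\y)|\lesssim\frac1{d(\x,\y)}\Big(\frac{d(\y,\y')}{d(\x,\y)}\Big)^{\frac1{2k+2}}.
\end{equation}
The second estimate holds when $d(\y,\y')\le c\,d(\x,\y)$, for a small constant $c>0$.

For $b\in L^2_{\rm loc}$ and bounded, compactly supported $f,g$, we set $\langle[b,\bS]f,g\rangle=\langle\bS f,\bar bg\rangle-\langle\bS(bf),g\rangle$. The statement $[b,\bS]\in S^p$ means that this form is represented by an operator in $S^p$. When $f$ and $g$ have disjoint supports, the form is given by the kernel
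\[
K(\x,\y)=(b(\x)-b(\y))S(\x,\y).
\]

We shall use the following version of Hardy's inequality twice.

\begin{lemma}\label{lem:hardy}
Let $1<p<\infty$ and $L\ge1$, and let $a_j\ge0$, $j\in\mathbb Z$, be measurable functions on $\bO$. Then
\[
\iint\Big(\sum_{2^j\le Ld(\x,\y)}\big(a_j(\x)+a_j(\y)\big)\Big)^p\frac{d\x\,d\y}{d(\x,\y)^2}\le C_{k,p,L}\sum_j2^{-j}\|a_j\|_p^p .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $a_j(\x)$. H\"older's inequality gives
\[
\Big(\sum_{2^j\le R}a_j(\x)\Big)^p\lesssim R^{1/2}\sum_{2^j\le R}2^{-j/2}a_j(\x)^p .
\]
Take $R=Ld(\x,\y)$ and integrate, using that $\int_{Ld(\x,\y)\ge2^j}d(\x,\y)^{-3/2}d\y\lesssim2^{-j/2}$ by \eqref{eq:ball}.
\end{proof}

\section{\bf The lifting group: Proof of Theorem \ref{thm:lift}}\label{sec:lift}

\subsection{The Lie algebra}
Let $V$ be the real vector space spanned by $P$ and its partial derivatives of all orders. For $v\in V$ and $x\in\R^2$ put $v^x(\xi)=v(\xi+x)$. By Taylor's formula, $v^x\in V$. Since $P=z^{k-1}\bar z^{k-1}$, the complexification of $V$ has the basis $z^a\bar z^b$, $0\le a,b\le k-1$, so $\dim V=k^2$.

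Euler's identity gives $\partial_1(x_1P)+\partial_2(x_2P)=2kP$. Hence, for $u,v\in V$,
\[
[X_2,X_1]=2kP\partial_t,\qquad [X_i,v\partial_t]=(\partial_iv)\partial_t,\qquad[u\partial_t,v\partial_t]=0 .
\]
It follows that
\begin{equation}\label{eq:g}
\g=\R X_1\oplus\R X_2\oplus V\partial_t .
\end{equation}
Thus $n=k^2+2$, and $\g$ is stratified of step $2k$: for $2\le j\le2k$, the $j$th layer consists of the fields $v\partial_t$ with $v\in V$ homogeneous of degree $2k-j$.

\subsection{The group law}
Consider the one-form $\alpha=P(x)(x_2\,dx_1-x_1\,dx_2)$ on $\R^2$. By the same identity, $d\alpha=-2kP\,dx_1\wedge dx_2$. For $x,y,\xi\in\R^2$, let $c(x,y)(\xi)$ be the integral of $\alpha$ around the triangle with successive vertices $\xi,\ \xi+x,\ \xi+x+y$. Parametrize the triangle by $\xi+sx+ry$, $0\le r\le s\le1$. Green's theorem gives
\begin{equation}\label{eq:c}
c(x,y)=2k\,(x_2y_1-x_1y_2)\int_0^1\!\!\int_0^sP^{sx+ry}\,dr\,ds .
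\end{equation}
In particular $c$ is a polynomial map with values in $V$, and $c(x,y)=0$ when $x$ and $y$ are linearly dependent.

\begin{lemma}
The space $\R^2\times V$ is a Lie group under the product
\begin{equation}\label{eq:law}
(x,u)*(y,v)=\big(x+y,\ u+v^x+c(x,y)\big).
\end{equation}
\end{lemma}

\begin{proof}
The identity is $(0,0)$, and the inverse of $(x,u)$ is $(-x,-u^{-x})$. Associativity amounts to
\[
c(x,y)+c(x+y,y')=c(y,y')^x+c(x,y+y').
\]
At $\xi$, each side is the integral of $\alpha$ around the quadrilateral with vertices $\xi$, $\xi+x$, $\xi+x+y$, $\xi+x+y+y'$, because a diagonal is traversed once in each direction.
\end{proof}

\subsection{The left-invariant vector fields}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Define the $V$-valued polynomial
\begin{equation}\label{eq:W}
W(x)=2k\int_0^1s\,P^{sx}\,ds .
\end{equation}
Since $P$ is homogeneous of degree $2k-2$,
\begin{equation}\label{eq:W0}
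W(x)(0)=2k\int_0^1s^{2k-1}ds\;P(x)=P(x).
\end{equation}
By \eqref{eq:c} and \eqref{eq:law}, the left-invariant field with value $(a,v)$ at the identity is
\begin{equation}\label{eq:field}
\frac d{d\tau}\Big|_{\tau=0}(x,u)*(\tau a,\tau v)=\big(a,\ v^x+(a_1x_2-a_2x_1)W(x)\big).
\end{equation}
Let $\pi(x,u)=(x,u(0))$, a linear map onto $\R^3$. By \eqref{eq:W0}, $\pi$ sends the vector \eqref{eq:field} to
\[
\big(a,\ v(x)+(a_1x_2-a_2x_1)P(x)\big),
\]
which is the value of $a_1X_1+a_2X_2+v\partial_t$ at $\pi(x,u)$. By \eqref{eq:g}, $\pi_*$ is therefore a linear bijection from the left-invariant fields onto $\g$. It preserves brackets, since brackets of $\pi$-related fields are $\pi$-related. As $\R^2\times V$ is connected and simply connected, it is the group $G$.

Finally, choose any basis $e_3,\dots,e_n$ of $V$ consisting of homogeneous polynomials, with $e_n=1$. Write $u=\sum_jx_je_j$ and $W=\sum_jW_je_j$. Then $x_n=u(0)$, so $W_n=P$ by \eqref{eq:W0}. Taking $v=0$ and $a=(1,0)$ or $a=(0,1)$ in \eqref{eq:field} gives the stated formulas.
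\end{proof}

\begin{example}
Let $k=2$, and take $e_3=4|\xi|^2$, $e_4=-8\xi_1$, $e_5=-8\xi_2$, $e_6=1$. Then
\[
W(x)=2|\xi|^2+\tfrac83\,x\cdot\xi+|x|^2=\tfrac12e_3-\tfrac13x_1e_4-\tfrac13x_2e_5+|x|^2e_6 .
\]
Thus $\tilde X_1=\partial_{x_1}+x_2Y$ and $\tilde X_2=\partial_{x_2}-x_1Y$, where $Y=\frac12\partial_{x_3}-\frac13x_1\partial_{x_4}-\frac13x_2\partial_{x_5}+|x|^2\partial_{x_6}$.
\end{example}

\begin{remark}\label{rem:coord}
The curves $\tau\mapsto(\tau x,0)$ and $\tau\mapsto(0,\tau u)$ are one-parameter subgroups. So \eqref{eq:law} shows that the point with coordinates $(x_1,\dots,x_n)$ is
\[
\exp\Big(\sum_{j=3}^{n-1}x_je_j\partial_t\Big)\exp(x_1X_1+x_2X_2)\exp(x_n\partial_t).
\]
These are the coordinates of \cite[Section 3]{CLOW}.
\end{remark}

\section{\bf Taylor expansion: Proof of Theorem \ref{thm:taylor}}

Recall that $d_{cc}$ may be computed with piecewise $C^1$ horizontal curves. For $\x\neq\y$, choose such a curve $\gamma:[0,\tau]\to\bO$ from $\x$ to $\y$ with
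\[
\dot\gamma=a_1X_1+a_2X_2,\qquad a_1^2+a_2^2\le1,\qquad\tau\le2d_{cc}(\x,\y).
\]
Let $N$ be the supremum in the theorem. The mean value inequality along $\gamma$ gives $|X_jf(\gamma(s))-X_jf(\x)|\le\sqrt2Ns$. Since $y_j-x_j=\int_0^\tau a_j$, the quantity to be estimated is
\[
\Big|\int_0^\tau\sum_{j=1}^2a_j(s)\big(X_jf(\gamma(s))-X_jf(\x)\big)\,ds\Big|\le\int_0^\tau2Ns\,ds\le4N\,d_{cc}(\x,\y)^2 .
\]
This proves the theorem. \qed

\section{\bf The commutator: Proof of (1) of Theorem \ref{thm:schatten}}

We prove both inequalities for all $2<p<\infty$, since the case $p=4$ is needed in the next section.

\subsection{Sufficiency}
Janson and Wolff \cite{JW} interpolate between Schur's test and the Hilbert--Schmidt norm to get a weak-type bound, and then interpolate again. An explicit splitting of the kernel gives the strong bound in one step.

\begin{proposition}\label{prop:upper}
If $2<p<\infty$ and $b\in B_p(\bO)$, then $\|[b,\bS]\|_{S^p}\lesssim\|b\|_{B_p}$.
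\end{proposition}

\begin{proof}
Note that $|K|$ is symmetric. Put
\[
H(\x,r)=\int_{d(\x,\y)\le r}|K(\x,\y)|\,d\y,\qquad m(\x,\y)=\max\big\{H(\x,d(\x,\y)),\,H(\y,d(\x,\y))\big\}.
\]
Let $a_j(\x)$ be the integral of $|K(\x,\cdot)|$ over the shell $2^{j-1}<d(\x,\cdot)\le2^j$, so that $H(\x,r)\le\sum_{2^j\le2r}a_j(\x)$. By \eqref{eq:ball}, \eqref{eq:kernel} and H\"older's inequality on each shell, $\sum_j2^{-j}\|a_j\|_p^p\lesssim\|b\|_{B_p}^p$. Lemma \ref{lem:hardy} gives $\iint m^pd^{-2}\lesssim\|b\|_{B_p}^p$. By H\"older's inequality for the measure $d^{-2}d\x\,d\y$,
\begin{equation}\label{eq:Km}
\iint|K|^2m^{p-2}\lesssim\iint|b(\x)-b(\y)|^2\,m^{p-2}\,\frac{d\x\,d\y}{d(\x,\y)^2}\lesssim\|b\|_{B_p}^p .
\end{equation}

For $\lambda>0$ split $K=K1_{\{m\le\lambda\}}+K1_{\{m>\lambda\}}$. For fixed $\x$, the set $\{\y:H(\x,d(\x,\y))\le\lambda\}$ is an increasing union of closed balls, on each of which $|K(\x,\cdot)|$ has integral at most $\lambda$. By symmetry and Schur's test, the first kernel defines an operator of norm at most $\lambda$. By \eqref{eq:Km}, the second defines a Hilbert--Schmidt operator $R_\lambda$. So $K$ is locally integrable and is the kernel of a bounded operator $T$ with $s_n(T)\le\lambda+s_n(R_\lambda)$. Hence
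\[
\sum_n\big(s_n(T)-\lambda\big)_+^2\le\iint_{m>\lambda}|K|^2 .
\]
Multiply by $\lambda^{p-3}$ and integrate over $\lambda>0$. By \eqref{eq:Km}, we get $\sum_ns_n(T)^p\lesssim\|b\|_{B_p}^p$.

It remains to check that $T=[b,\bS]$. Let $f,g$ be bounded with compact support, and tile $\R^3$ by Euclidean cubes $Q$ of side $\varepsilon$. The two forms agree on $(1_Qf,1_{Q'}g)$ when $Q\ne Q'$, as one sees by exhausting the interiors of the cubes by compact sets. For $T$, the sum of the terms with $Q=Q'$ tends to $0$ with $\varepsilon$ by dominated convergence. For $[b,\bS]$ we may replace $b$ by $b-b_Q$ in each such term. Their sum is then at most a constant times $\sum|Q|^{1/2}\|b-b_Q\|_{L^2(Q)}$, taken over the cubes meeting the support of $f$. This also tends to $0$, by the Cauchy--Schwarz inequality, since $b\in L^2_{\rm loc}$.
\end{proof}

\subsection{Necessity}
The next lemma is a variant of the absorption argument in Hyt\"onen's approximate weak factorization \cite{H1}.

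\begin{lemma}\label{lem:osc}
Suppose that $T=[b,\bS]$ is bounded. For each ball $B=B(\x_0,r)$ there is a ball $B'$ of radius $r$ such that
\[
\fint_B|b-b_B|\lesssim\fint_B|T1_{B'}|+\fint_{B'}|T1_B| .
\]
\end{lemma}

\begin{proof}
Choose $\y_0$ with $d(\x_0,\y_0)=Lr$, and let $B'=B(\y_0,r)$. By \eqref{eq:ball} and \eqref{eq:kernel}, we can fix $L$ so large, depending only on $k$, that the balls have disjoint closures and $\theta(\x,\y)=S(\x,\y)/S(\x_0,\y_0)$ satisfies $|\theta-1|\le\frac14$ on $B\times B'$. For almost every $\x\in B$,
\[
b(\x)-b_{B'}=\frac{T1_{B'}(\x)}{|B'|\,S(\x_0,\y_0)}+\fint_{B'}\big(b(\x)-b(\y)\big)\big(1-\theta(\x,\y)\big)\,d\y,
\]
and $|B'|\,|S(\x_0,\y_0)|\approx1$. Put $D=\fint_B\fint_{B'}|b(\x)-b(\y)|<\infty$. Averaging over $B$, and then exchanging the roles of the two balls, we get
\[
I:=\fint_B|b-b_{B'}|\le C\fint_B|T1_{B'}|+\frac D4,\qquad
I':=\fint_{B'}|b-b_B|\le C\fint_{B'}|T1_B|+\frac D4 .
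\]
Now $D\le I+|b_B-b_{B'}|+I'\le2I+I'$, so the term $3D/4$ can be absorbed. Since $\fint_B|b-b_B|\le2I\le2D$, the lemma follows.
\end{proof}

We sum these estimates by a Marcinkiewicz-type argument with the maximal function. This is the mechanism behind the inequality of Rochberg and Semmes \cite{RoSe}; compare \cite{H3}.

\begin{proposition}\label{prop:lower}
If $2<p<\infty$ and $T=[b,\bS]\in S^p$, then $\|b\|_{B_p}\lesssim\|T\|_{S^p}$.
\end{proposition}

\begin{proof}
Write $T=\sum_ns_n\langle\cdot,u_n\rangle v_n$ with $(u_n)$ and $(v_n)$ orthonormal. Let $R_\lambda$ be the sum of the terms with $s_n>\lambda$, and put
\[
g_\lambda^2=\sum_{s_n>\lambda}s_n^2\big(|u_n|^2+|v_n|^2\big).
\]
Then $\|T-R_\lambda\|\le\lambda$. Also $|R_\lambda f|\le\|f\|_2\,g_\lambda$ by the Cauchy--Schwarz inequality, and $\|R_\lambda f\|_2\le\int|f|g_\lambda$ by Minkowski's inequality. For the balls of Lemma \ref{lem:osc}, these bounds give
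\[
\fint_B|T1_{B'}|+\fint_{B'}|T1_B|\lesssim\lambda+|B'|^{1/2}\fint_Bg_\lambda+|B'|^{-1/2}\int_Bg_\lambda\lesssim\lambda+r^{1/2}Mg_\lambda(\x_0).
\]
Let $\omega_j(\x)=\fint_B|b-b_B|$ for $B=B(\x,2^j)$. We have shown that $\omega_j\le C_0(\lambda+2^{j/2}Mg_\lambda)$. Thus $\omega_j(\x)>2C_0\lambda$ forces $2^{-j}<\lambda^{-2}Mg_\lambda(\x)^2$. Summing a geometric series,
\[
\sum_j2^{-j}\big|\{\omega_j>2C_0\lambda\}\big|\le2\lambda^{-2}\|Mg_\lambda\|_2^2\lesssim\lambda^{-2}\sum_{s_n>\lambda}s_n^2 .
\]
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$ to obtain
\begin{equation}\label{eq:osc}
\sum_j2^{-j}\|\omega_j\|_p^p\lesssim\|T\|_{S^p}^p .
\end{equation}

Fix an integer $l$ with $2^l\ge2C_d$. Let $\x\ne\y$ be Lebesgue points of $b$, and let $2^{i-1}\le d(\x,\y)<2^i$. Then $B(\y,2^i)\subset B(\x,2^{i+l})$. The averages of $b$ over two nested balls of comparable radii differ by at most a constant times the mean oscillation on the larger one. Telescoping down to $\x$ and to $\y$, we find
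\[
|b(\x)-b(\y)|\lesssim\sum_{j\le i+l}\big(\omega_j(\x)+\omega_j(\y)\big).
\]
Lemma \ref{lem:hardy} and \eqref{eq:osc} complete the proof.
\end{proof}

\section{\bf The commutator: Proof of (2) of Theorem \ref{thm:schatten}}

If $b$ is constant, the commutator vanishes. Conversely, if $[b,\bS]\in S^p\subset S^4$, then $b\in B_4(\bO)$ by Proposition \ref{prop:lower}. So it suffices to prove the following lemma, an analogue of the Euclidean criterion of Brezis \cite{Br}.

\begin{lemma}
Every $b\in B_4(\bO)$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Let $U=\{z\ne0\}$ and $\varphi\in C_c^\infty(U)$, and let $E\subset U$ be a compact neighbourhood of the support of $\varphi$. We claim that the numbers $\beta_j=\int b\,X_j\varphi$, $j=1,2$, vanish. Constants below may depend on $b$, $\varphi$ and $E$.

For $h\in H_r=[-r,r]^2\times[-r^2,r^2]$, with $r$ small, put $\eta=h_1+ih_2$ and
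\[
\Phi_h(\x)=\x+h_1X_1(\x)+h_2X_2(\x)+(0,0,h_3)=\big(z+\eta,\ t+|z|^{2k-2}\im(z\bar\eta)+h_3\big).
\]
Both $\x\mapsto\Phi_h(\x)$ and $h\mapsto\Phi_h(\x)$ are injective with Jacobian $1$. For $\x\in E$ and $\y=\Phi_h(\x)$, the terms of first order in $\eta$ cancel in $\sigma$. Hence $\sigma=O(r^2)$ and $\rho\approx1$, so $d(\x,\Phi_h(\x))\le Cr^4$.

By a change of variables and the Euclidean Taylor formula for $\varphi$,
\[
\int(b\circ\Phi_h-b)\,\varphi\circ\Phi_h=\int b\,(\varphi-\varphi\circ\Phi_h)=-h_1\beta_1-h_2\beta_2+O(r^2).
\]
Since $\varphi\circ\Phi_h$ is supported in $E$, H\"older's inequality gives
\[
|h_1\beta_1+h_2\beta_2|^4\lesssim\int_E|b\circ\Phi_h-b|^4+r^8 .
\]
Integrate over $h\in H_r$, substitute $\y=\Phi_h(\x)$, and divide by $r^8$. The result is
\[
|\beta_1|^4+|\beta_2|^4\lesssim\iint_{d(\x,\y)\le Cr^4}\frac{|b(\x)-b(\y)|^4}{d(\x,\y)^2}\,d\x\,d\y+r^4 .
\]
The right side tends to $0$ with $r$, which proves the claim.

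The fields $X_j$ are divergence free, so $X_1b=X_2b=0$ on $U$ in the sense of distributions. Then $2kP\partial_tb=[X_2,X_1]b=0$, and so all first derivatives of $b$ vanish on $U$. Since $U$ is connected and has full measure, $b$ is constant almost everywhere.
\end{proof}

\end{document}
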